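# Worldsheet instantons and the exact rate of string pair production in electric fields that depend on lightfront time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instanton expansion for open string pair creation is known to be WKB exact in a constant electric field, where the integral over the embedding is Gaussian. We show that exactness survives in an interacting sigma model. Two parallel D-branes carry independent electric fields with arbitrary dependence on a lightfront coordinate. We construct the instantons by solving Schröder's equation and prove that all loop corrections about them vanish. The vacuum decay rate is the Bachas–Porrati rate evaluated on the local fields, with no gradient corrections, for both bosonic and type II strings. A second proof localizes the complete integrand, at any finite mode cutoff and on any oriented worldsheet. We also find elementary instantons for a family of time-dependent and space-dependent pulses, whose actions differ from the local value.

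## 1 Introduction

An electric field on a D-brane creates pairs of open strings, by the stringy version of Schwinger's mechanism [1]. Take two parallel D$p$-branes, labelled $j=0,1$, at separation $b$, with constant electric fields $E_0,E_1$ along $x^1$. For the bosonic string the vacuum decay rate per unit worldvolume is [2,3]

$$
\Gamma(E_0,E_1)=2\pi\,\frac{|E_1-E_0|}{\mathcal E}\sum_S\sum_{k=1}^\infty(-1)^{k+1}\left[\frac{\mathcal E}{4\pi^2k}\right]^{\frac{p+1}{2}}e^{-\frac{\pi m_S^2}{\mathcal E}k-2\pi\alpha'\mathcal E k},\tag{1.1}
$$

where

$$
v_j\equiv2\pi\alpha'E_j=\tanh\theta_j,\qquad \theta=\theta_1-\theta_0,\qquad \mathcal E=\frac{|\theta|}{2\pi\alpha'} .\tag{1.2}
$$

Here $S$ runs over the states of a stretched string of one orientation, with masses $m_S$. The prefactor counts both orientations.

Schubert and Torrielli traced the leading exponent in (1.1) to worldsheet instantons [4]. Gordon and Semenoff computed the fluctuations about these instantons for the bosonic string with one charged end, and proved that the WKB approximation gives the whole formula [5]. Related localization arguments exist for particles [6,7]. All of these concern constant fields, as do the recent exact rates for more general D-brane fluxes [8].

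Much less is known when the field varies, a problem left open in [5]. Certain null waves, which have no longitudinal electric component, are solvable [9]. For longitudinal pulses, Bolognesi, Rabinovici and Tallarita found instantons numerically and remarked that no analytically solvable example was available [10]. We know of no exact rate for a stretched string in a non-constant longitudinal field.

Field theory suggests where to look. If $E$ depends only on $x^+=(x^0+x^1)/\sqrt2$, the one-loop QED rate is local in $x^+$ [11,12]. Ilderton explained this by integrating over $x^-$ on the worldline, which produces a delta functional [13]. The corresponding complex worldline instantons were found in [14]. Integration over a null coordinate is also a familiar tool for closed strings [15]. We borrow this idea. For an open string, however, it leads to a nonlinear boundary value problem in two dimensions, and new arguments are needed to solve it.

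Our main result is that, for arbitrary subcritical profiles $E_0(x^+)$ and $E_1(x^+)$, the cylinder amplitude $Z$ obeys

$$
\boxed{\;2\,\Im Z=\int d^{p+1}x\;\Gamma\big(E_0(x^+),E_1(x^+)\big)\;}\tag{1.3}
$$

This holds to all orders in $\alpha'$, however quickly the fields vary. At each $x^+$, the $k$-th term of the rate is given exactly by the WKB approximation about a $k$-instanton. The result of [5] is the case $E_0=0$, $E_1$ constant.

We prove the cancellations at finite mode cutoff, where the integrals are finite dimensional. The remaining ingredients are those that define the constant-field amplitude: a boundary counterterm, analytic continuation in the field strength, and a contour that passes above the poles in the modulus.

Section 2 constructs the instantons and evaluates the WKB approximation. Section 3 proves that it is exact, and extends the localization to all topologies and to the superstring cylinder. Section 4 treats pulses that depend on $x^0$ or on $x^1$. An infinite product is evaluated in Appendix A.

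## 2 Semiclassical evaluation of the cylinder amplitude

Let $x^\pm=(x^0\pm x^1)/\sqrt2$ and $\vec x=(x^2,\dots,x^p)$. On brane $j$ we take

$$
2\pi\alpha'A^{(j)}=a_j(x^+)\,dx^-+h_j(x^+,\vec x)\,dx^+,\qquad a_j'=v_j .\tag{2.1}
$$

The $v_j$ are smooth with bounded derivatives, and $\sup|v_j|<1$. In this section they are also assumed to be analytic.

The term $h_j$ allows the background to be source-free. The Born–Infeld equation is $G^{\mu\nu}\partial_\mu F_{\nu\lambda}=0$, where $G=\eta-(2\pi\alpha'F)^2$ [16]. For (2.1) we have $G^{++}=G^{+a}=0$, $G^{+-}=-1/(1-v_j^2)$ and $G^{ab}=\delta^{ab}$. The only non-trivial component of the equation is then $\vec\nabla^2h_j=-\theta_j'$. For $p\ge2$, every profile can therefore be completed to a solution by

$$
h_j=-\frac{\theta_j'(x^+)}{2(p-1)}\,\vec x^{\,2}.\tag{2.2}
$$

In this section $h_j$ is either (2.2) or zero. The answer will not depend on it.

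The worldsheet $\Sigma$ is the flat cylinder $0\le\sigma\le1$, $\tau\sim\tau+\ell$. Its boundary $C_j$ lies at $\sigma=j$, with $C_1$ oriented along increasing $\tau$ and $C_0$ along decreasing $\tau$. The action is $S_\parallel+S_\perp$, with

$$
S_\parallel=-\frac1{2\pi\alpha'}\int_\Sigma\nabla X^+\!\cdot\nabla X^-+\frac{i}{2\pi\alpha'}\sum_j\oint_{C_j}a_j(X^+)\,dX^- ,\tag{2.3}
$$

$$
S_\perp=\frac1{4\pi\alpha'}\int_\Sigma(\nabla X^\perp)^2+\frac{i}{2\pi\alpha'}\sum_j\oint_{C_j}h_j(X^+,\vec X)\,dX^+ .\tag{2.4}
$$

Separating the centre of mass, we write $Z=\int d^{p+1}x\int_0^\infty\frac{d\ell}{\ell}\,I(x,\ell)$. With no fields the integrand is

$$
I_0(\ell)=(4\pi^2\alpha'\ell)^{-\frac{p+1}2}\sum_Se^{-\pi\alpha'\ell m_S^2}
=(4\pi^2\alpha'\ell)^{-\frac{p+1}2}\,\frac{e^{-\kappa\ell}}{\eta^{24}(i\ell/2)},\qquad \kappa=\frac{b^2}{4\pi\alpha'} .\tag{2.5}
$$

We take $b^2>4\pi^2\alpha'$, so that no stretched state is tachyonic. The usual closed string divergence at $\ell\to0$ is not counted as pair production. Below, $v_j$ and $\theta_j$ without arguments are evaluated at $x^+$. Reversing $\tau$ changes the sign of both fields, so we may assume $\theta>0$.

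### 2.1 Worldsheet instantons

Set $\vec X=0$, and let the coordinate along the separation be $b\sigma$. The remaining coordinates $X^\pm$ must be harmonic and satisfy

$$
\partial_\sigma X^\pm=\mp i\,v_j(X^+)\,\partial_\tau X^\pm\qquad\text{on }C_j .\tag{2.6}
$$

We also impose the Virasoro constraints, which imply the equation of motion for $\ell$.

The condition on $X^+$ does not involve $X^-$, and it can be integrated along the boundary. Write

$$
X^+=x^++\xi,\qquad \xi=\tfrac12\big[u(i\tau+\sigma)+\tilde u(i\tau-\sigma)\big],\tag{2.7}
$$

with $u,\tilde u$ holomorphic, and put $\hat a_j(\xi)=a_j(x^++\xi)-a_j(x^+)$. The condition holds if $\frac12(u-\tilde u)=\hat a_j(\xi)$ on $C_j$. Eliminating $\xi$ gives $u=R_j(\tilde u)$, where

$$
R_j=(\mathrm{id}+\hat a_j)\circ(\mathrm{id}-\hat a_j)^{-1},\qquad R_j(0)=0,\qquad R_j'(0)=e^{2\theta_j}.\tag{2.8}
$$

We satisfy the condition on $C_0$ by setting $u=R_0\circ\tilde u$. The condition on $C_1$ then becomes

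$$
\tilde u(w+2)=\Phi\big(\tilde u(w)\big),\qquad \Phi=R_0^{-1}\circ R_1,\qquad\Phi'(0)=e^{2\theta}.\tag{2.9}
$$

Koenigs' theorem [17] states that if $\Phi$ is holomorphic near a fixed point at $0$, and $|\Phi'(0)|\neq0,1$, there is a unique holomorphic germ $\psi(\zeta)=\zeta+O(\zeta^2)$ solving Schröder's equation $\Phi(\psi(\zeta))=\psi(\Phi'(0)\zeta)$. For any sufficiently small complex $C\ne0$, equation (2.9) is therefore solved by

$$
\tilde u(w)=\psi(Ce^{\theta w}),\qquad \ell=\ell_k\equiv\frac{2\pi k}{\theta},\qquad k=1,2,\dots\tag{2.10}
$$

The value of $\ell$ follows from periodicity in $\tau$. Changing $C$ is a complex translation of $\tau$.

The Virasoro constraints now determine $X^-$:

$$
X^-=\tfrac12\big[U(i\tau+\sigma)+\tilde U(i\tau-\sigma)\big],\qquad U'=\frac{b^2}{2u'},\qquad\tilde U'=\frac{b^2}{2\tilde u'} .\tag{2.11}
$$

The boundary condition on $X^+$ reads $(1-v_j(X^+))u'=(1+v_j(X^+))\tilde u'$. It implies $(1+v_j(X^+))U'=(1-v_j(X^+))\tilde U'$, which is the boundary condition on $X^-$.

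It remains to check whether $X^-$ is periodic. With $\zeta=Ce^{\theta w}$, expand

$$
\tilde u=\zeta+Q\zeta^2+\dots,\qquad u=e^{2\theta_0}\zeta+Pe^{4\theta_0}\zeta^2+\dots
$$

The terms of second order in $\frac12(u-\tilde u)=\hat a_j(\xi)$ give $(1+v_j)P-(1-v_j)Q=\theta_j'$ for $j=0,1$. Hence $P+Q=\theta'/(v_1-v_0)$. The constant terms in the Laurent series of $1/u'$ and $1/\tilde u'$ are $-2P/\theta$ and $-2Q/\theta$, so

$$
X^-(\tau+\ell_k)-X^-(\tau)=-\frac{i\ell_kb^2}{2\theta}\,\frac{\theta'(x^+)}{v_1-v_0}.\tag{2.12}
$$

The worldsheet closes precisely at the stationary points of $\theta(x^+)$, as the worldline does for a particle [14]. Since $S_\parallel$ is linear in $X^-$, it vanishes on the solution. The action is

$$
\boxed{\;S_k=\kappa\ell_k=\frac{\pi m_0^2}{\mathcal E(x^+)}\,k,\qquad m_0=\frac{b}{2\pi\alpha'}\;}\tag{2.13}
$$

To include the other values of $x^+$, we treat it as a collective coordinate, to be integrated exactly at the end. We shall see that a saddle point at fixed $x^+$ exists wherever $\theta\neq0$, with the same $X^+$, modulus and action as above.

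As an example, take $v_0=0$ and the pulse

$$
v_1(x^+)=\frac{\tanh\theta_*}{1+\sinh^2(\omega x^+)/\cosh^2\theta_*}.\tag{2.14}
$$

Here $\tanh\omega a_1=\tanh\theta_*\tanh\omega x^+$, and at the peak $\sinh\omega\Phi(\tilde u)=e^{2\theta_*}\sinh\omega\tilde u$. With $\zeta=Ce^{\theta_*w}$, after rescaling $C$, the instanton is

$$
u=\tilde u=\frac{\operatorname{arsinh}\zeta}{\omega},\qquad U=\tilde U=\frac{\omega b^2}{2\theta_*^2}\left[\operatorname{arsinh}\zeta-\frac{\sqrt{1+\zeta^2}}{\zeta}\right].\tag{2.15}
$$

### 2.2 Fluctuations about the instanton

Split each of $X^\pm$ into a harmonic function and a function that vanishes on the boundary. The two parts decouple in (2.3), and the second gives a determinant independent of the fields. We regulate the harmonic parts by keeping the boundary Fourier modes with $|n|\le N$, where $N\ge k$. The transverse fields are cut off in the same way.

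The $n=0$ modes of $X^-$ force the two boundary averages of $X^+$ to agree. Their common value is the collective coordinate $x^+$. Thus

$$
X^+\big|_{C_j}=x^++\sum_{0<|n|\le N}\xi_{n,j}\,e^{i\Omega_n\tau},\qquad\Omega_n=\frac{2\pi n}{\ell}.
$$

Let $Y_{n,j}$ be $-\ell/2\pi\alpha'$ times the mode $-n$ of $X^-$ on $C_j$, and let $[\,\cdot\,]_n$ denote a Fourier coefficient. Integration by parts gives $S_\parallel=\sum_nY_n\cdot\mathcal C_n(\xi)$, where

$$
\mathcal C_n=\frac{\Omega_n}{\sinh\Omega_n}\begin{pmatrix}\cosh\Omega_n&-1\\-1&\cosh\Omega_n\end{pmatrix}\begin{pmatrix}\xi_{n,0}\\ \xi_{n,1}\end{pmatrix}+\Omega_n\begin{pmatrix}[a_0(X^+)]_n\\-[a_1(X^+)]_n\end{pmatrix}.\tag{2.16}
$$

The part linear in $\xi$ is $L_n\xi_n$, with

$$
\det L_n=\Omega_n^2\big[1-v_0v_1-(v_1-v_0)\coth\Omega_n\big]=\frac{\Omega_n^2\,\sinh(\Omega_n-\theta)}{\sinh\Omega_n\cosh\theta_0\cosh\theta_1}.\tag{2.17}
$$

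The product over $n$ has a linear divergence. We remove it with the local counterterm

$$
S_{\rm ct}=\frac{2N+1}{\ell}\sum_j\int_0^\ell d\tau\,\ln\cosh\theta_j(X^+).
$$

For constant fields this is equivalent to zeta-function regularization. Including the counterterm, the inverse determinant at $\xi=0$, relative to its value with no fields, is

$$
F_N(\ell)=\frac1{\cosh\theta_0\cosh\theta_1}\prod_{n=1}^N\frac{\sinh^2\Omega_n}{\sinh(\Omega_n-\theta)\sinh(\Omega_n+\theta)} .\tag{2.18}
$$

It converges to a function $F(\ell)$ whose only singularities on the positive axis are simple poles at the $\ell_k$.

Let $W(\xi)$ be $e^{-S_{\rm ct}}$ times the integral over the ghosts and the transverse coordinates, at fixed $\vec x$. It is independent of $X^-$ and invariant under translations of $\tau$. It is holomorphic near $\xi=0$, because the transverse integral is a convergent Gaussian there. At $\xi=0$ it does not depend on $h_j$, since $dX^+=0$.

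We now bring the interacting action to a normal form near $\ell=\ell_k$, using a reduction of Lyapunov–Schmidt type. Single out the two independent complex variables

$$
z=\xi_{k,1},\qquad\bar z=Y_{k,1}.
$$

Let $\chi$ be the list of all components of $\mathcal C$ other than $\mathcal C_{k,1}$, and let $Y'$ be the corresponding components of $Y$. At the origin, the Jacobian of $\chi$ with respect to the modes other than $z$ is $(L_k)_{00}\prod_{n\ne k}\det L_n$. This is non-zero near $\ell_k$, by (2.17) and because $(L_k)_{00}=\Omega_k(\coth\Omega_k+v_0)>0$. Therefore $(z,\chi)$ are holomorphic coordinates near $\xi=0$.

In these coordinates write

$$
\mathcal C_{k,1}=G(z,\ell)+\chi\cdot H(z,\chi,\ell),\qquad \tilde Y=Y'+\bar zH .
$$

The shift of $Y'$ has unit Jacobian, and it gives $S_\parallel=\tilde Y\cdot\chi+\bar z\,G(z,\ell)$. We collect the Jacobian, $We^{\kappa\ell}/\ell$ and the normalization factors into a measure $M(z,\chi,\ell)$. This depends on neither $\bar z$ nor $\tilde Y$.

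A translation of $\tau$ multiplies both $\xi_n$ and $\mathcal C_n$ by $e^{in\varphi}$. It preserves the curve $\chi=0$, and so

$$
G(e^{ik\varphi}z,\ell)=e^{ik\varphi}G(z,\ell),\qquad M(e^{ik\varphi}z,0,\ell)=M(z,0,\ell).
$$

Both functions are holomorphic in $z$. Comparing Taylor coefficients, we find

$$
G=g(\ell)\,z,\qquad M(z,0,\ell)=M(0,0,\ell),\qquad g=\frac{\det L_k}{(L_k)_{00}} .\tag{2.19}
$$

The last expression follows from the linearized equations. The full action is thus exactly

$$
\boxed{\;S=\tilde Y\cdot\chi+g(\ell)\,\bar zz+\kappa\ell\;}\tag{2.20}
$$

All derivatives of the electric fields have disappeared from it. The last two terms have the form of the toy integral in Appendix A of [5].

The function $g$ has a simple zero at $\ell_k$. The critical points of (2.20) near this modulus are

$$
\chi=\tilde Y=0,\qquad\ell=\ell_k,\qquad\bar zz=r_0\equiv-\kappa/g'(\ell_k).\tag{2.21}
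$$

Only the product $\bar zz$ is fixed, so we can take $z$ small enough to lie in the coordinate patch.

This is the instanton of section 2.1. Indeed, the function $\xi$ obtained from (2.10) contains only positive frequencies, so its $n$-th equation involves only modes up to $n$. Its truncation therefore solves $\mathcal C=0$ and lies on the curve $\chi=0$.

### 2.3 Result

Normalize each pair of variables so that $\int dz\,d\bar z\,e^{-g\bar zz}=1/g$. Put $z=z_0e^{i\varphi}$ and $\bar z=(r_0+\rho)/z$. The measure becomes $d\rho\,d\varphi/2\pi$, and $\varphi$ is the collective coordinate for translations of $\tau$. Using $g$ itself as a coordinate in place of $\ell$, we have

$$
S=S_k+\tilde Y\cdot\chi+g\rho+s(g),\qquad s(g)=\kappa\big(\ell(g)-\ell_k\big)+r_0g=O(g^2).\tag{2.22}
$$

The Gaussian integral over $\tilde Y,\chi$ is $1$. The one over $g,\rho$ has a negative mode and gives $\pm2\pi i$. Half of this enters the imaginary part [18], with the sign fixed by passing above the pole. By the definition of $M$,

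$$
\frac{M(0,0,\ell)\,e^{-\kappa\ell}}{g(\ell)}=\frac{I_0(\ell)F_N(\ell)}{\ell}.
$$

The $k$-instanton contribution to the rate is therefore

$$
\Gamma_k=-2\pi\,\frac{M(0,0,\ell_k)}{g'(\ell_k)}\,e^{-S_k}=-2\pi\,I_0(\ell_k)\operatorname*{Res}_{\ell=\ell_k}\frac{F_N}{\ell}.\tag{2.23}
$$

Taking $N\to\infty$ with the help of Appendix A, we obtain

$$
\Gamma_k=2\pi(-1)^{k+1}\,\frac{v_1-v_0}{\theta}\,e^{-k\theta}\,I_0(\ell_k).\tag{2.24}
$$

Since $\ell_k=k/\alpha'\mathcal E$, this is the $k$-th term of (1.1), evaluated on the fields at $x^+$. The sum over $k$ and the integral over the centre of mass give (1.3).

## 3 Exactness of the semiclassical approximation

We give two arguments. The first works in each instanton sector, directly at real electric field. The second evaluates the whole integrand and shows that no sector has been missed.

### 3.1 Cancellation of the loop corrections

The quadratic part of (2.22) is $\tilde Y\cdot\chi+g\rho+\frac12s''(0)g^2$. Inverting it, we find

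$$
\langle\chi\chi\rangle=\langle\chi g\rangle=\langle gg\rangle=0 .\tag{3.1}
$$

The interaction vertices come from $s(g)$ and from expanding the measure $M\,d\ell/dg$. At fixed $\varphi$, all of them are functions of $\chi$ and $g$ alone. Every Wick contraction of these vertices therefore vanishes. The leading term of the measure is independent of $z$ by (2.19).

A saddle point expansion is unchanged by a holomorphic change of variables. Hence (2.23) receives no correction at any loop order, for any $N\ge k$.

### 3.2 Localization on an arbitrary worldsheet

Now let $\Sigma$ be any compact, connected, oriented surface with boundary, with any metric. Each boundary component $C_j$ carries its own potential (2.1). Analyticity of the profiles is no longer required.

Restrict $X^\pm$ to any finite-dimensional real space of smooth functions that contains the constants. Choose a basis $1,\phi_1,\dots,\phi_K$ with $\int_\Sigma\nabla\phi_\alpha\cdot\nabla\phi_\beta=\delta_{\alpha\beta}$.

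Even for constant fields, the Gaussian integral on the cylinder diverges when $\ell>\ell_1$, and is defined by continuation in the field strength. We use the same definition. Replace $a_j$ by $\lambda a_j$, evaluate the integral at $\lambda=i\mu$ with $\mu$ real, and continue to $\lambda=1$. The contours are

$$
X^+=x^++\sum_\alpha\xi_\alpha\phi_\alpha,\qquad X^-=x^-+2\pi i\alpha'\sum_\alpha y_\alpha\phi_\alpha ,
$$

with $\xi$ and $y$ real. Then $e^{-S_\parallel}=e^{iy\cdot c(\xi)}$, where

$$
c_\alpha(\xi)=\xi_\alpha+\mu\sum_j\oint_{C_j}a_j(X^+)\,d\phi_\alpha .\tag{3.2}
$$

The map $c$ is real and nonlinear. However, $a_j(X^+)\,dX^+$ is an exact form on each boundary circle, so

$$
\xi\cdot c(\xi)=|\xi|^2+\mu\sum_j\oint_{C_j}a_j(X^+)\,dX^+=|\xi|^2 .\tag{3.3}
$$

It follows that $|c(\xi)|\ge|\xi|$. The only zero of $c$ is $\xi=0$, whatever the profiles and the topology.

Let $W(\xi)$ again stand for all the factors that do not involve $X^-$. We need only that it is continuous and polynomially bounded. This is true for any smooth real $h_j$, since these enter the transverse integral as a phase. Define the oscillatory integral with Gaussian damping:

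$$
\int\frac{d^K\xi\,d^Ky}{(2\pi)^K}\,e^{iy\cdot c(\xi)-\delta^2y^2/2}\,W(\xi)=\int\frac{d^K\xi}{(2\pi)^{K/2}}\;e^{-|c(\delta\xi)|^2/2\delta^2}\,W(\delta\xi).\tag{3.4}
$$

By (3.3) the exponential on the right is at most $e^{-|\xi|^2/2}$. Dominated convergence then shows that the limit $\delta\to0$ is $W(0)/|\det c'(0)|$. Here

$$
c'(0)=1+\mu\sum_jv_j(x^+)B_j,\qquad (B_j)_{\alpha\beta}=\oint_{C_j}\phi_\beta\,d\phi_\alpha .
$$

Each $B_j$ is real and antisymmetric, so the determinant is positive and the absolute value can be dropped. The determinant is a polynomial in $\lambda$ with only real zeros, so nothing obstructs the continuation through the upper half-plane. At $\lambda=1$, with the longitudinal measure normalized to its zero-field value, we obtain

$$
\boxed{\;I_\Sigma(x)=\frac{W(0)}{\det\big(1-i\sum_jv_j(x^+)B_j\big)}\;}\tag{3.5}
$$

At $\xi=0$ the $h_j$ drop out. The right side is then precisely the regulated integrand for constant fields equal to $E_j(x^+)$.

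Since the two integrands agree at every cutoff, they have the same renormalized limit. This holds at every point of moduli space and at every order in the string coupling. In particular, the known multi-boundary integrands for constant fields [19] extend to (2.1) by substitution.

On the cylinder, choose the basis to span the harmonic modes of section 2.2. Equation (3.5) becomes

$$
I(x,\ell)=I_0(\ell)\,F(\ell)\qquad\text{for all }\ell .\tag{3.6}
$$

The imaginary part comes from the poles at $\ell_k$, and it equals the sum of the terms (2.24). Where $\theta=0$ there are no poles. This proves (1.3).

The localization locus can also be checked at real field strength. On a Lorentzian cylinder the integral over $X^-$ is a delta functional without any continuation. Write $X^+=\frac12[u(\tau+\sigma)+\tilde u(\tau-\sigma)]$ with real $u,\tilde u$. The boundary conditions are $\frac12(u-\tilde u)=a_j(X^+)+c_j$, with constants $c_j$. Both $u+\tilde u$ and $u-\tilde u$ are periodic on the boundary, so $\tilde u$ is periodic.

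As before, $\tilde u(t+2)=\Phi(\tilde u(t))$, where $\Phi$ is now an increasing bijection of the real line. The maximum and minimum of $\tilde u$ must both be fixed points of $\Phi$. Fixed points correspond to solutions of $a_0+c_0=a_1+c_1$, and there is at most one if $E_1-E_0$ never vanishes. For such fields $X^+$ is again constant.

### 3.3 Superstrings and further backgrounds

The proof of (3.5) used almost nothing about $W$. For example, we may add magnetic fields in the $\vec x$ directions that depend on $x^+$, or let the brane separation depend on $x^+$. These change only $W$, and they too are frozen at the value $x^+$.

The same applies to the cylinder amplitude of type II D$p$-branes. We take $p\le7$, so that the odd spin structure vanishes because of the Dirichlet fermion zero modes. In the even spin structures the fermions $\psi^\mu$ couple through $F_{\mu\nu}(X)\psi^\mu\psi^\nu$ on the boundary. This does not contain $X^-$. At finite cutoff the fermion integral is polynomial in the field strengths, and it can be included in $W$.

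At $\xi=0$, the couplings that survive are $v_j(x^+)\psi^+\psi^-$ and $\partial_ah_j\,\psi^a\psi^+$. The rescaling $\psi^\pm\to t^{\pm1}\psi^\pm$ multiplies the second by $t$, and leaves the measure and the rest of the action invariant. The integral is therefore independent of that coupling.

Each spin structure thus reduces to its constant-field value, computed in [3]. There the factor $e^{-k\theta}$ cancels, and spacetime bosons and fermions contribute with the signs $(-1)^{k+1}$ and $+1$. They occur in equal numbers, so (1.3) holds with

$$
\Gamma_{\rm II}=4\pi\,\frac{|E_1-E_0|}{\mathcal E}\sum_{S\in{\rm NS}}\;\sum_{k\ {\rm odd}}\left[\frac{\mathcal E}{4\pi^2k}\right]^{\frac{p+1}2}e^{-\frac{\pi m_S^2}{\mathcal E}k}.\tag{3.7}
$$

## 4 Pulses that depend on time or on position

The local formula relies on the gradient of the field being null. To see this, we solve the classical problem for timelike and spacelike relatives of the pulse (2.14). As in [10], these are treated as prescribed external fields.

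Let brane 0 carry no field, and let $2\pi\alpha'A^{(1)}=-a(x^0)\,dx^1$ with $v=a'$. The boundary conditions on $C_1$ are

$$
\partial_\sigma X^0=-iv\,\partial_\tau X^1,\qquad\partial_\sigma X^1=-iv\,\partial_\tau X^0 .\tag{4.1}
$$

The bulk equations, the Neumann conditions on $C_0$ and the Virasoro constraints are solved by

$$
X^\mu=\tfrac12(f^\mu_++f^\mu_-),\qquad f^\mu_\pm=f^\mu(i\tau\pm\sigma),\qquad (\dot f^0)^2-(\dot f^1)^2=b^2,\tag{4.2}
$$

where a dot is the derivative of $f^\mu$ with respect to its argument.

Define $\tilde X=\frac12(f^1_+-f^1_-)$. The second condition in (4.1) holds if $\tilde X=a(X^0)$ on $C_1$. The first then follows wherever $\partial_\tau X^0\ne0$, and hence everywhere by continuity, from the identity

$$
(\dot f^0_+-\dot f^0_-)(\dot f^0_++\dot f^0_-)=(\dot f^1_+-\dot f^1_-)(\dot f^1_++\dot f^1_-).
$$

For $f^\mu$ we take the curve that describes a particle instanton in a Sauter pulse [20]:

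$$
f^0=\frac1\omega\operatorname{arsinh}(\beta\sinh\vartheta w),\qquad f^1=\frac\nu\omega\operatorname{arsinh}\Big(\frac\beta\nu\cosh\vartheta w\Big),\qquad\beta=\frac{\omega b}{\vartheta},\quad\nu=\sqrt{1-\beta^2}.\tag{4.3}
$$

With $\Delta=(1+\beta^2\sinh^2\vartheta w)^{1/2}$, its derivatives are $\dot f^0=b\cosh(\vartheta w)/\Delta$ and $\dot f^1=b\nu\sinh(\vartheta w)/\Delta$. These satisfy the constraint in (4.2).

The identity $\tanh\frac{A\pm B}2=\frac{\sinh A\pm\sinh B}{\cosh A+\cosh B}$ gives

$$
\tanh\omega X^0=\frac{2i\beta\sin\vartheta\tau\,\cosh\vartheta\sigma}{\Delta_++\Delta_-},\qquad\tanh\frac{\omega\tilde X}{\nu}=\frac{2i\beta\sin\vartheta\tau\,\sinh\vartheta\sigma}{\Delta_++\Delta_-}.
$$

Hence $\tanh(\omega\tilde X/\nu)=\tanh\vartheta\sigma\,\tanh\omega X^0$, which is a complex form of Scherk's doubly periodic minimal surface. Setting $\sigma=1$ and differentiating, we find that (4.3) is an exact instanton, with $\ell=2\pi k/\vartheta$, for the pulse

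$$
v(x^0)=\frac{\nu\tanh\vartheta}{1+\sinh^2(\omega x^0)/\cosh^2\vartheta}.\tag{4.4}
$$

The complex boost $(X^0,X^1)\to(iX^1,iX^0)$ preserves the form of the equations. Combined with $\omega\to i\omega$, it gives an instanton for the same pulse as a function of $x^1$, now with $\beta^2=-\omega^2b^2/\vartheta^2$.

In both cases $\Re\Delta^2>0$ throughout the worldsheet, and the solution is smooth and periodic, provided that

$$
-\frac1{\sinh^2\vartheta}<\beta^2<\frac1{\cosh^2\vartheta}.\tag{4.5}
$$

The lower bound says that the peak of the spatial pulse is subcritical.

To compute the action, note that (4.1) gives $\int_\Sigma(\nabla X^1)^2=i\oint_{C_1}a\,dX^1$. We also have $(\nabla X^\mu)^2=-\dot f^\mu_+\dot f^\mu_-$ for each $\mu$. Therefore

$$
S_k=\frac1{4\pi\alpha'}\int_\Sigma\big(b^2+\dot f^0_+\dot f^0_-+\dot f^1_+\dot f^1_-\big),
$$

which in the variables $s=\vartheta\sigma$, $\phi=\vartheta\tau$ is

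$$
\boxed{\;S_k=\frac{kb^2}{4\pi\alpha'\vartheta^2}\int_0^\vartheta\! ds\int_0^{2\pi}\!d\phi\left[1+\frac{1+\beta^2\sinh^2s-(2-\beta^2)\sin^2\phi}{\big|1+\beta^2\sinh^2(s+i\phi)\big|}\right]}\tag{4.6}
$$

Two limits check this formula. At $\beta=0$ it is the constant-field action. As $\vartheta\to0$, the pulse becomes $E\operatorname{sech}^2\omega x^0$ and the $\phi$ integral tends to $4\pi/(1+\nu)$. With $\gamma=m_0\omega/E=\beta/\nu$ we get

$$
S_k\to\frac{2\pi km_0^2}{E\big(1+\sqrt{1+\gamma^2}\big)},
$$

which is the particle result of [20].

To compare with the local formula, define the peak rapidity by $\tanh\theta_*=\nu\tanh\vartheta$. Then $\vartheta=\theta_*+\frac14\beta^2\sinh2\theta_*+O(\beta^4)$. The $\phi$ average of the bracket in (4.6) is $1+\frac14\beta^2\cosh2s+O(\beta^4)$, and so

$$
S_k=\frac{kb^2}{2\alpha'\theta_*}\left[1-\beta^2\,\frac{\sinh2\theta_*}{8\theta_*}+O(\beta^4)\right].\tag{4.7}
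$$

The leading term is the local action (2.13) at the peak. A temporal variation lowers the action and a spatial variation raises it. The null case lies between the two, as it does for particles [14].

The results of this section are classical. We have not computed the prefactors, nor shown that these saddles dominate throughout (4.5). The family also has only three parameters, so the shape of the solvable pulse is fixed once the peak field, $\omega$ and $b$ are chosen.

## 5 Discussion

WKB exactness of the string Schwinger effect does not require a Gaussian integral over the embedding. It holds for backgrounds with two arbitrary functions of $x^+$, which for $p\ge2$ can be completed to source-free Born–Infeld solutions. Near an instanton, holomorphy and invariance under worldsheet translations remove the interactions. Globally, the identity (3.3) leaves only configurations with constant $X^+$.

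One consequence is that a lightfront pulse does not shift the critical field, however short it is. Another is that the decay probability depends only on how much lightfront time the fields spend at each value, and not on the order in which those values occur.

The explicit rate (1.3) is of leading order in the string coupling and neglects backreaction. At higher orders, (3.5) reduces the integrand to the constant-field one, but the moduli integrals and their usual divergences remain to be treated. For the pulses of section 4 the action is no longer linear in a null coordinate, and we have no reason to expect the loop corrections to cancel. Their one-loop prefactor is a natural next calculation, since the instantons are known in elementary form.

## Appendix A: The residue of the infinite product

Since $\sinh(\Omega-\theta)\sinh(\Omega+\theta)=\sinh^2\Omega-\sinh^2\theta$, the factors in (2.18) approach $1$ exponentially in $n$. The product therefore converges locally uniformly in $\Re\ell>0$ away from its poles.

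At $\ell=\ell_k$ put $s_n=\sinh(n\theta/k)$. If we omit the vanishing factor $\sinh(\Omega_k-\theta)$, the product telescopes:

$$
\frac{\prod_{n=1}^Ns_n^2}{\prod_{n=1,\,n\ne k}^Ns_{n-k}\,\prod_{n=1}^Ns_{n+k}}=(-1)^{k-1}s_k\,\frac{s_{N-k+1}\cdots s_N}{s_{N+1}\cdots s_{N+k}}\;\xrightarrow{N\to\infty}\;(-1)^{k-1}e^{-k\theta}\sinh\theta .
$$

Near the pole, $\sinh(\Omega_k-\theta)\simeq-\theta(\ell-\ell_k)/\ell_k$. Using $\sinh\theta=(v_1-v_0)\cosh\theta_0\cosh\theta_1$, we find

$$
\operatorname*{Res}_{\ell=\ell_k}\frac{F}{\ell}=(-1)^k\,\frac{v_1-v_0}{\theta}\,e^{-k\theta},\tag{A.1}
$$

in agreement with equation (24) of [3].
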